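# Nonlocal k-Hessian equations: uniform ellipticity without a semiconcavity hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing uniform ellipticity theorems for the nonlocal Monge–Ampère and $k$-Hessian operators assume some form of semiconcavity. We remove this assumption for the Dirichlet problem in a uniformly convex domain. For all $2\le k\le n$ and $0<s<1$, the problem has a unique solution, the equation is locally uniformly elliptic on it, and the solution is classical. The main tool is an interior semiconcavity estimate for arbitrarily degenerate stable Bellman equations. We also find the sharp semiconcavity exponent, $2s(1-1/k)$, for the pointwise ellipticity theorem.

## 1. Introduction

Let $2\le k\le n$ and $0<s<1$. For a symmetric matrix $M$, let $\sigma_k(M)$ be the $k$-th elementary symmetric function of its eigenvalues and $|M|$ its Frobenius norm. Put $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ and
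$$
\mathcal B_k=\{D\sigma_k(M):M\in\Gamma_k,\ \sigma_k(M)=1\},\qquad \mathcal A_k=\{B^{1/2}:B\in\mathcal B_k\}.
$$
Let $\mathcal A_k^\Lambda=\{A\in\mathcal A_k:\Lambda^{-1}I\le A\le\Lambda I\}$. With $\delta u(x,y)=u(x+y)+u(x-y)-2u(x)$, define
$$
\mathcal L_Au(x)=\frac{C_{n,s}}2\int_{\mathbb R^n}\frac{\delta u(x,Ay)}{|y|^{n+2s}}\,dy,\qquad \mathcal K_ku=\inf_{A\in\mathcal A_k}\mathcal L_Au,
$$
where $C_{n,s}=4^ss\,\Gamma(\frac n2+s)/(\pi^{n/2}\Gamma(1-s))$. Then $\mathcal K_n$ is the fractional Monge–Ampère operator of [CC], and $\mathcal K_2$ is the operator studied in [CGS]. We also write
$$
d\nu=\frac{dt}{|t|^{1+2s}},\qquad \Theta_eu(x)=\int_0^\infty\delta u(x,te)\,d\nu,\qquad H_x(y)=2(1-s)\int_0^\infty\delta u(x,ty)\,d\nu .
$$
The letter $e$ always denotes a unit vector. Integrals in $d\nu$ across $t=0$ are principal values.

### Previous results

Caffarelli and Charro [CC] proved that $\mathcal K_n$ is uniformly elliptic on globally Lipschitz, semiconcave functions with $\mathcal K_nu\ge\eta>0$, when $s>1/2$. Wu [W] treated $k=2$. Gan and Jiao [GJ], in their revised version, treat every $k$ under the same assumptions.

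Charro, González and Soria-Carro [CGS, Theorem 1.2] covered all $s\in(0,1)$ for $k=2$, under the weaker assumption
$$
\delta H_x(y,z)\le 2K|z|^{2s}\quad\text{for a.e. }y,z. \tag{NSC}
$$

In these works, semiconcavity is either assumed or obtained by translation for a model problem on all of $\mathbb R^n$. The problem in a bounded domain with a prescribed right-hand side is posed in [CGS, §1.5], where it is described as largely open even for $k=n$.

### New results

Our main theorem makes no regularity assumption on $u$ beyond continuity. In it, (NSC) is a conclusion.

**Theorem 1.** *Let $\Omega$ be a bounded, uniformly convex $C^4$ domain. Let $f\in C^2(\overline\Omega)$ with $\min f>0$, and let $g\in C^4_b(\mathbb R^n)$. Then*
$$
\mathcal K_ku=f\ \text{ in }\Omega,\qquad u=g\ \text{ in }\mathbb R^n\setminus\Omega \tag{1}
$$
*has a unique viscosity solution $u\in C(\mathbb R^n)$. It belongs to $C^s(\mathbb R^n)$ and is locally Lipschitz in $\Omega$. For each $\Omega'\Subset\Omega$ there are $K,\Lambda,\alpha>0$, depending only on $n,s,\Omega,\Omega',\min f,\|f\|_{C^2},\|g\|_{C^4}$, such that:*

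1. *(NSC) holds at every $x\in\Omega'$;*
2. *$f(x)=\mathcal K_ku(x)=\min_{A\in\mathcal A_k^\Lambda}\mathcal L_Au(x)$ at every $x\in\Omega'$;*
3. *$u\in C^{2s+\alpha}(\Omega')$.*

The second theorem determines how much semiconcavity is needed at a single point. For $0<\theta\le2s$, consider
$$
\delta H_x(y,z)\le 2K|z|^\theta(|y|+|z|)^{2s-\theta}\quad\text{for a.e. }y,z. \tag{$S_\theta$}
$$
This condition weakens as $\theta$ decreases, and $(S_{2s})$ is (NSC). Set $\theta_k=2s(1-1/k)$.

**Theorem 2.** *(a) Suppose that $\int|\delta u(x,y)|\,|y|^{-n-2s}dy<\infty$, that $\mathcal K_ku(x)\ge\eta>0$, and that $(S_\theta)$ holds at $x$ for some $\theta\in(\theta_k,2s]$. Then*
$$
\mathcal L_Au(x)\ge\gamma_0|A|^{2s}\quad\text{for all }A\in\mathcal A_k,\qquad \gamma_0=\frac{\eta}{2n^2}\Big(\frac{\eta}{16n^2K}\Big)^{\theta_k/(\theta-\theta_k)} .
$$
*Moreover $\mathcal K_ku(x)=\min_{\mathcal A_k^\Lambda}\mathcal L_Au(x)$ with $\Lambda=\Lambda(n,k,s,\theta,K/\eta)$. For $\theta=2s$, $\Lambda$ stays bounded as $s\to1$.*

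*(b) The threshold is sharp for every $n,k,s$. There is $u\in C_c(\mathbb R^n)$, vanishing near $0$ and satisfying $(S_{\theta_k})$ at $0$, for which the infimum $\mathcal K_ku(0)$ is positive and not attained.*

The integrability in (a) is automatic where a subsolution is touched from above. Thus the case $k=2$, $\theta=2s$ gives [CGS, Theorem 1.2]. For $k=2$, part (a) needs only $\theta>s$.

The estimate behind Theorem 1 allows arbitrary degeneracy. Let $\mu_a$ be any family of probability measures on $\mathbb S^{n-1}$, let $\sup_a\|c_a\|_{C^2(\overline\Omega)}\le C_*$, and put
$$
\mathcal Fv(x)=\inf_a\Big\{\int\Theta_ev(x)\,d\mu_a(e)+c_a(x)\Big\}.
$$

**Theorem 3.** *Let $\Omega$ be as in Theorem 1, let $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$, and fix*
$$
\max\{1,2s\}<\beta<1+q<1+s .
$$
*Let $v\in C(\mathbb R^n)$ be a viscosity solution of*
$$
\mathcal Fv=0\ \text{ in }\Omega,\qquad v=0\ \text{ in }\mathbb R^n\setminus\Omega. \tag{2}
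$$
*Then $\|v\|_{C^s(\mathbb R^n)}\le C$, and for all $x\in\Omega$ and $\xi\in\mathbb R^n$,*
$$
|v(x+\xi)-v(x)|\le Cd(x)^{q-1}|\xi|,\qquad \delta v(x,\xi)\le Cd(x)^{q-\beta}|\xi|^\beta .
$$
*The constant $C$ depends only on $n,s,\beta,q,\Omega,C_*$.*

Theorem 3 also applies, with $C_b^4$ exterior data, to the equation $\inf_e\Theta_eu=0$ of the fractional convex envelope [DQR]. We do not claim that the constants in Theorems 1 and 3 are uniform as $s\to1$, or that $\Lambda$ is uniform up to $\partial\Omega$.

### Method

To prove Theorem 3 we compare $v$ along parallel lines with direction $e$. Adding a multiple of $e$ to the increment $\xi$ does not change the lines. We use this freedom to make the increment tangent to $\partial\Omega$ at both ends of the chord, while almost not increasing its length in a suitable metric.

Varying the increment, and switching between an interior and a boundary barrier, are ideas from Krylov's quasiderivative method for diffusions [K, Z]. The role of convexity for linear stable operators was shown in [RV]. The Gaussian comparison in Section 2 is taken from [CGS, §5], and Section 3 builds on the example in [CGS, §8].

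### Conventions and quoted results

Viscosity solutions are those of [CS]. If $\phi\in C^2$ touches $v$ at $x$ from above (below), let $v_r$ equal $\phi$ in $B_r(x)$ and $v$ elsewhere. We require $\mathcal Fv_r(x)\ge0$ (respectively $\le0$) for small $r$, and likewise for (1).

We quote two results about $\mathcal K_k^\Lambda=\inf_{\mathcal A_k^\Lambda}\mathcal L_A$. This operator is concave and translation invariant, with even kernels comparable to $|y|^{-n-2s}$.

- **Existence** [M, Theorem 5.6]. For $\Omega,f,g$ as above, the problem $\mathcal K_k^\Lambda u=f$ in $\Omega$, $u=g$ outside, has a viscosity solution in $C(\mathbb R^n)$.
- **Regularity** [S, Theorem 1.3]. If a bounded $u\in C^s(\mathbb R^n)$ is a viscosity solution of $\mathcal K_k^\Lambda u=f$ in a ball, with $f$ Lipschitz, then $u$ is a classical $C^{2s+\alpha}_{\rm loc}$ solution there, for some $\alpha=\alpha(n,s,\Lambda)>0$.

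## 2. Proof of Theorem 2(a)

We use the following standard facts [G, CNS]. On $\Gamma_k$ we have $D\sigma_k>0$, and $\sigma_k^{1/k}$ is concave and vanishes on $\partial\Gamma_k$. Also
$$
\sigma_k(M+tI)=\binom nk\prod_{j=1}^k(t+m_j)
$$
with real $m_1\le\dots\le m_k$, and $M\in\Gamma_k$ exactly when $m_1>0$. Comparing coefficients gives $\operatorname{tr}M=\frac nk\sum m_j$. Concavity and homogeneity give
$$
\operatorname{tr}(BM)\ge k\,\sigma_k(M)^{1/k}\qquad(B\in\mathcal B_k,\ M\in\overline\Gamma_k). \tag{3}
$$

**Lemma 2.1.** *Let $B\in\mathcal B_k$ and $T=\operatorname{tr}B$.*

*(i) Any $k$ eigenvalues of $B$ have product at least $1$. In particular $T\ge1$ and $T^{1-k}I\le B\le TI$.*

*(ii) The sets $\{B\in\mathcal B_k:\operatorname{tr}B\le R\}$ are compact.*

*(iii) For $t>0$ we have $B+tI=GB'$ with $B'\in\mathcal B_k$ and $G\ge n^{-1}(Tt^{k-1})^{1/k}$.*

*Proof.* (i) In (3), take $M=B^{-1}$ on the span of $k$ eigenvectors and $M=0$ on its orthogonal complement.

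(ii) If $B=D\sigma_k(M)$ and $\sigma_k(M)=1$, then $T=\sum 1/m_j$ and $\prod m_j=\binom nk^{-1}$. So a bound on $T$ bounds every $m_j$. It also bounds $M$, because $\sigma_2(M)>0$ gives $|M|\le\operatorname{tr}M$. Finally, $\Sigma=\Gamma_k\cap\{\sigma_k=1\}$ is closed.

(iii) On $\Sigma$ we have $\operatorname{tr}((B+tI)M)\ge t|M|$, so this function attains its minimum, say $kG$. At a minimizer, the Lagrange condition and Euler's identity give $B+tI=G\,D\sigma_k(M)$. Since $M-m_1I\in\overline\Gamma_k$, (3) gives $\operatorname{tr}(BM)\ge Tm_1$. Hence
$$
kG\ge Tm_1+t\sum_{j\ge2}m_j\ge k\Big(Tt^{k-1}\Big/\binom nk\Big)^{1/k}\ge\frac kn(Tt^{k-1})^{1/k}.\qquad\square
$$

Write $H=H_x$, which lies in $L^1(\mathbb S^{n-1})$, and let $X$ be a standard Gaussian vector. For $B>0$, polar coordinates give
$$
\Phi(B):=\mathcal L_{B^{1/2}}u(x)=a_s\,\mathbb E\,H(B^{1/2}X),\qquad a_s=\frac{2^{s-1}s}{\Gamma(2-s)}\le2. \tag{4}
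$$
The function $\Phi$ is homogeneous of degree $s$. It is continuous, by dominated convergence applied to the Gaussian densities.

Let $Y,Z$ be independent centered Gaussians with covariances $B$ and $tI$. Both $Y+Z$ and $Y-Z$ have covariance $B+tI$. By $(S_\theta)$ and Hölder's inequality,
$$
\Phi(B+tI)-\Phi(B)=\frac{a_s}2\,\mathbb E\,\delta H(Y,Z)\le2K(nt)^{\theta/2}\big(\sqrt{\operatorname{tr}B}+\sqrt{nt}\big)^{2s-\theta}. \tag{5}
$$
Taking $B=\varepsilon I\to0$ gives $\Phi(tI)\le2K(nt)^s$. The set $\mathcal B_k$ contains a multiple of $I$ with trace $k\binom nk^{1/k}\le n^2$. Therefore
$$
\eta\le\mathcal K_ku(x)\le2n^2K. \tag{6}
$$

Now let $B\in\mathcal B_k$, $T=\operatorname{tr}B$, and $t=\tau^2T/n$ with $0<\tau\le1$. Lemma 2.1(iii) gives $\Phi(B+tI)\ge\eta G^s\ge n^{-2}\eta T^s\tau^{\theta_k}$. By (5),
$$
\Phi(B)\ge T^s\big(n^{-2}\eta\,\tau^{\theta_k}-8K\tau^\theta\big).
$$
Choose $\tau^{\theta-\theta_k}=\eta/(16n^2K)$, which is less than $1$ by (6). This gives $\Phi(B)\ge\gamma_0T^s$.

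By (6), only matrices with $T^s\le2n^2K/\gamma_0$ matter for the infimum. Parts (i) and (ii) of Lemma 2.1 then give $\Lambda$ and show that the infimum is attained. For $\theta=2s$, the exponent in $\gamma_0$ equals $k-1$, so $\Lambda$ stays bounded as $s\to1$. $\square$

## 3. Proof of Theorem 2(b)

Let $\theta=\theta_k$ and $y'=(y_1,\dots,y_{k-1})$. Define
$$
H_0(y)=|y'|^\theta|y|^{2s-\theta},\qquad H_j(y)=\min\{H_0(y),\,j|y'|^{2s}\}\quad(j\ge1).
$$

**All $H_j$ satisfy $(S_\theta)$ with one constant.** The case $|z|\ge|y|/2$ is immediate, so by homogeneity assume $|y|=1$ and $|z|\le1/2$. For $0<r\le2$, concavity and subadditivity of $t^{r/2}$ give
$$
|y'+z'|^r+|y'-z'|^r-2|y'|^r\le2|z|^r .
$$
Since $|y|^{2s-\theta}$ is smooth away from $0$, the discrete product rule gives
$$
\delta H_0(y,z)\le C\big(|z|^\theta+|z|^{1+\min(1,\theta)}+|z|^2\big)\le C|z|^\theta .
$$
If $H_j(y)=H_0(y)$, then $\delta H_j\le\delta H_0$. Otherwise $j|y'|^{2s-\theta}<1$, and there are two cases.

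- If $j|z|^{2s-\theta}\le1$, then $\delta H_j\le2j|z|^{2s}\le2|z|^\theta$.
- If not, then $|y'|<|z|$ and $\delta H_j\le H_0(y+z)+H_0(y-z)\le C|z|^\theta$.

**Gaussian averages.** For $B\in\mathcal B_k$, put $\Phi_j(B)=\mathbb EH_j(B^{1/2}X)$, $T=\operatorname{tr}B$ and $T'=\sum_{i<k}B_{ii}$. Then
$$
\Phi_0(B)\asymp\big((T')^{k-1}T\big)^{s/k}. \tag{7}
$$
The upper bound is Hölder's inequality. For the lower bound, apply the Gaussian estimate $\mathbb P(|Y|^2\le\varepsilon^2\mathbb E|Y|^2)\le\sqrt n\,\varepsilon$ to $Y=B^{1/2}X$ and to $Y'$.

By the min–max principle, $T'$ is at least the $(k-1)$-th smallest eigenvalue of $B$. So Lemma 2.1(i) and (7) give $c_1:=\frac12\inf\Phi_0>0$.

Take $M=\operatorname{diag}(R,\dots,R,R^{1-k},0,\dots,0)$, with $R$ repeated $k-1$ times. Then $B=D\sigma_k(M)\in\mathcal B_k$ has $T'=(k-1)/R$ and $T\asymp R^{k-1}$ as $R\to\infty$. Hence
$$
\Phi_\infty:=\liminf_{B\in\mathcal B_k,\ T\to\infty}\Phi_0(B)\in(0,\infty).
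$$

**The example.** Choose $0=T_0<T_1<\cdots\to\infty$ so that $\Phi_0\ge(1-2^{-i})\Phi_\infty$ on $\{T\ge T_i\}$. Since $\Phi_j\uparrow\Phi_0$, Dini's theorem gives $j_i\ge1$ with $\Phi_{j_i}\ge c_1$ on the compact set $\{T\le T_{i+1}\}$. Put
$$
H=H_0+\frac{2\Phi_\infty}{c_1}\sum_{i\ge0}2^{-i}H_{j_i}.
$$
This function satisfies $(S_\theta)$. On $\{T_i\le T\le T_{i+1}\}$, its Gaussian average is at least $(1+2^{-i})\Phi_\infty>\Phi_\infty$.

Along a sequence with $T\to\infty$ and $\Phi_0\to\Phi_\infty$, (7) forces $T'\to0$. Since $\Phi_j\le\min\{\Phi_0,j(T')^s\}$ for $j\ge1$, the Gaussian averages of $H$ tend to $\Phi_\infty$. Their infimum is therefore $\Phi_\infty>0$, and it is not attained.

Finally, let $u(y)=H(y)\chi(|y|)$, where $\chi\in C_c((1,2))$ and $4(1-s)\int\chi(t)\,dt/t=1$. For this $u$ we have $H_x=H$ at $x=0$, and (4) finishes the proof. $\square$

## 4. Preliminaries for Theorem 3

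In Sections 4–6, constants depend only on $n,s,\beta,q,\Omega,C_*$ unless indicated.

Fix $\psi\in C^4(\mathbb R^n)$ with
$$
\Omega=\{\psi>0\},\qquad\psi\le1,\qquad D^2\psi\le-c_0I,
$$
and with bounded derivatives of orders $2$, $3$ and $4$. One may take one minus the squared gauge of $\Omega$, modified near its center by a regularized maximum. Then $\psi\asymp d$ in $\Omega$. Every power $\psi^p$, including those with $p\le0$, is extended by zero outside $\Omega$.

Given $x\in\Omega$ and $e$, we write
$$
y=x+te,\qquad J=\{t\in\mathbb R:x+te\in\Omega\}.
$$

**Lemma 4.1.** *Let $v_0,v_1$ solve (2), and let $w=v_1(\cdot+\xi_1)+v_1(\cdot+\xi_2)-2v_0$. Suppose that $x,x+\xi_1,x+\xi_2\in\Omega$ and that a $C^2$ function $\Psi$ touches $w$ from above at $x$. Then for some $e$,*
$$
\Theta_ew(x)\ge-R,\qquad R:=\sup_a\big[c_a(x+\xi_1)+c_a(x+\xi_2)-2c_a(x)\big].
$$

*Proof.* We may assume the contact is strict on $\overline B_{2r}(x)$, with $r$ small. Let $(y_0,y_1,y_2)$ maximize
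$$
v_1(y_1+\xi_1)+v_1(y_2+\xi_2)-2v_0(y_0)-\Psi(y_0)-j|y_1-y_0|^2-j|y_2-y_0|^2
$$
over $\overline B_{2r}(x)^3$. All three points tend to $x$ as $j\to\infty$.

Freezing two variables at a time gives upper test functions for $v_1$ at $y_1+\xi_1$ and $y_2+\xi_2$, and a lower test function for $v_0$ at $y_0$. Apply the three viscosity inequalities with radius $r'<r$. In all three, use an index $a$ that is $r'$-optimal for the supersolution. Put
$$
\Delta(t,e)=\delta v_1(y_1+\xi_1,te)+\delta v_1(y_2+\xi_2,te)-2\delta v_0(y_0,te).
$$
As $r'\to0$ we obtain
$$
\sup_e\int_{r'}^\infty\Delta(t,e)\,d\nu\ge-\sup_a\big[c_a(y_1+\xi_1)+c_a(y_2+\xi_2)-2c_a(y_0)\big]-o(1).
$$
Translating all three points by $\pm te$ shows that $\Delta(t,e)\le\delta\Psi(y_0,te)$ for $t<r$. Let $r'\to0$ and then $j\to\infty$. By uniform continuity of $v_0$ and $v_1$,
$$
\max_eF_r(e)\ge-R,\qquad F_r(e):=\int_0^r\delta\Psi(x,te)\,d\nu+\int_r^\infty\delta w(x,te)\,d\nu .
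$$
The $F_r$ are continuous and decrease to $\Theta_ew(x)$ as $r\downarrow0$. The nonempty nested compact sets $\{F_r\ge-R\}$ therefore have a common point. $\square$

**Lemma 4.2.** *Problem (2) has at most one solution. A solution satisfies $|v|\le C\psi^s$ and $\|v\|_{C^s(\mathbb R^n)}\le C$. If $\psi(x)\ge\lambda>0$, then for all $e$ and $h>0$,*
$$
\int_{\mathbb R\setminus J}\ \sup_{|z|\le h}|v(x+te+z)|\,d\nu\le C_\lambda h^{1+s}. \tag{8}
$$

*Proof.* At a positive maximum of $w=2(v_1-v_0)$ we have $\Theta_ew<0$ for every $e$. This contradicts Lemma 4.1, and uniqueness follows.

Next, $\psi(x+te)\le\psi(x)+t\psi_e(x)-c_0t^2/2$. In one dimension, $\Theta(R^2-t^2)_+^s$ is a negative constant on $(-R,R)$, independent of $R$ [Ge]. Hence $\Theta_e\psi^s\le-c$ in $\Omega$. At a positive maximum of $v-C\psi^s$, the equation would give $0\le-cC+C_*$, which is false for large $C$. The lower bound is proved in the same way.

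For $|\xi|\le1$, suppose $w=v(\cdot+\xi)-v$ attains a positive maximum $m$ at $x$. If $x$ or $x+\xi$ lies outside $\Omega$, then $m\le C|\xi|^s$. Otherwise Lemma 4.1 gives $-C|\xi|\le\Theta_ew(x)\le-cm$, since $w$ vanishes outside a fixed ball. This proves the $C^s$ bound.

For (8), note that off $J$ we have $|t|\ge c_\lambda$, which settles the case $h>1$. By concavity, $\psi(x+te)\le-c_\lambda\operatorname{dist}(t,J)$ off $J$. So for $h\le1$ the integrand vanishes unless $\operatorname{dist}(t,J)\le C_\lambda h$, and it is at most $Ch^s$. $\square$

## 5. Sliding increments along chords

For $x\in\Omega$ define
$$
Q_x(\xi)=-\psi_{\xi\xi}(x)+\frac{\psi_\xi(x)^2}{2\psi(x)},\qquad|\xi|_x=\Big(\frac{Q_x(\xi)}{\psi(x)}\Big)^{1/2},\qquad\ell=\frac1{|e|_x}.
$$
Subscripts on $\psi$ denote directional derivatives, and $Q_x(\cdot,\cdot)$ is the associated bilinear form. We have
$$
c|\xi|^2\le Q_x(\xi)\le\frac{C|\xi|^2}{\psi(x)},\qquad\ell\le C\psi(x)^{1/2},\qquad\psi(x+\xi)\le\psi(x)\big(1+\sqrt2\,|\xi|_x\big). \tag{9}
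$$

There is $r_0>0$ such that, for $|t|\le r_0\ell$ and $i=1,2$,
$$
\begin{aligned}
&\psi(y)\asymp\psi(x),&&|\partial_t^i\psi(y)|\le C\psi(x)\ell^{-i},\\
&Q_y(\xi)\asymp Q_x(\xi),&&|\partial_t^iQ_y(\xi)|\le CQ_x(\xi)\ell^{-i}.
\end{aligned} \tag{10}
$$
The first line follows from $|\psi_e(x)|\le\sqrt2\,\psi(x)/\ell$ and $\ell^2\le C\psi(x)$. The second follows from the first and from the bounds $|\partial_t^i\psi_\xi(y)|\le C(\psi(x)Q_x(\xi))^{1/2}\ell^{-i}$ for $i=0,1,2$, which are consequences of (9).

**Lemma 5.1.** *(a) For $-1<p\le s$ and $R>0$,*
$$
\int_{|t|\ge R\ell}\psi(y)^p\,d\nu\le C_p(R^{-2s}+R^{-s})\,\psi(x)^p\ell^{-2s}.
$$
*(b) For $s-1<p<s$ there are $c_p,\lambda_p>0$ such that $\Theta_e\psi^p(x)\le-c_p\psi(x)^p\ell^{-2s}$ whenever $0<\psi(x)\le\lambda_p$.*

*Proof.* Put $h(\tau)=\psi(x+\tau\ell e)/\psi(x)$. This function is concave, and
$$
h(0)=1,\qquad-h''(0)+\tfrac12h'(0)^2=1,\qquad|h'''|\le C\psi(x)^{1/2}.
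$$

(a) If $\tau_+$ is the positive zero of $h$, then $1-\tau/\tau_+\le h(\tau)\le1+\sqrt2\,\tau$ on $(0,\tau_+)$. For $p\ge0$, use the upper bound. For $p<0$, use the lower bound and split the integral at $\tau_+/2$; each part is at most $C_pR^{-2s}$. Negative $\tau$ are treated in the same way.

(b) Take any sequence of pairs $(x,e)$ with $\psi(x)\to0$. Along a subsequence, $h$ converges in $C^2_{\rm loc}$ to
$$
P(\tau)=(1+\omega\tau)^2-\tau^2/2,\qquad|\omega|\le1/\sqrt2 .
$$
Moreover $\Theta h_+^p(0)\to\Theta P_+^p(0)$. Near $0$ this follows from the $C^2$ convergence. Part (a) controls the tails. For $p<0$, part (a) with a slightly smaller exponent gives uniform integrability near the zeros. It thus suffices to show that $\Theta P_+^p(0)<0$.

We have $\Theta P_+^s(0)\le0$ by [Ge], taking a limit if $|\omega|=1/\sqrt2$. We also have $\Theta P_+^{s-1}(0)=0$. Indeed, the substitution $z=|\tau^{-1}+\omega|$ gives
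$$
\int_{|\tau|>1/R}P_+^{s-1}d\nu=\sum_\pm\int_{1/\sqrt2}^{R\pm\omega}(z\mp\omega)\big(z^2-\tfrac12\big)^{s-1}dz=\frac{R^{2s}}s+O(R^{2s-2}),
$$
while $\nu(\{|\tau|>1/R\})=R^{2s}/s$.

On $\{P>0\}$, the arithmetic–geometric mean inequality gives
$$
P^p\le(s-p)P^{s-1}+(1-s+p)P^s .
$$
Equality holds at $\tau=0$, and the inequality is strict where $P\ne1$. Hence $\Theta P_+^p(0)<0$. $\square$

The next lemma is the reason for the choice of $Q$.

**Lemma 5.2.** *For $t\in J$, define $Z(t)=\xi+m(t)e$ by the condition $Q_y(Z,e)=0$. Then*
$$
Q_y(Z)\le(1+C|t|)\,Q_x(\xi),\qquad|m(0)|\le\ell\,|\xi|_x,\qquad|m'|\le C|\xi|_x .
$$
*In particular $Z$ extends to $\overline J$. At the endpoints of $J$ we have $y\pm Z\notin\Omega$.*

*Proof.* Put $r=\psi_Z/(2\psi)$, evaluated at $y$. The orthogonality condition reads $\psi_{Ze}=r\psi_e$. Therefore
$$
\frac d{dt}Q_y(Z)=-\psi_{ZZe}+2r\psi_{Ze}-2r^2\psi_e+2m'Q_y(Z,e)=-\psi_{ZZe}.
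$$
The right side is at most $CQ_y(Z)$ in absolute value. Since $Q_x(Z(0))\le Q_x(\xi)$ and $J$ is bounded, Gronwall's inequality gives the first estimate. The second is the Cauchy–Schwarz inequality.

Differentiating $Q_y(Z,e)=0$ gives
$$
m'=r+\psi_{Zee}/Q_y(e).
$$
We have $r^2\psi\le Q_y(Z)$ and $r^2\psi_e^2=\psi_{Ze}^2\le CQ_y(Z)$. Uniform concavity gives $\psi(x)\le\psi(y)+\psi_e(y)^2/(2c_0)$. Hence $r^2\psi(x)\le CQ_x(\xi)$, and the third estimate follows.

At an endpoint, $\psi_Z^2\le2\psi\,Q_y(Z)\to0$. By concavity, $\psi(y\pm Z)\le\psi(y)\pm\psi_Z(y)=0$ there. $\square$

Let $0<\varepsilon\le r_0/2$. Let $\zeta(t)$ be even, equal to $0$ for $|t|\le\varepsilon\ell$, equal to $1$ for $|t|\ge2\varepsilon\ell$, and linear in between. Put $\tilde m=\zeta m$ on $\overline J$, and extend it continuously by constants outside $J$. Define
$$
V(t)=\xi+\tilde m(t)e .
$$
Lemma 5.2 and (10) give
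$$
\operatorname{Lip}\tilde m\le C\varepsilon^{-1}|\xi|_x,\qquad Q_y(V)\le CQ_x(\xi)\quad\text{on }J. \tag{11}
$$

**Lemma 5.3.** *Let $1\le b\le2$ and $s-1<p<s$. Put $U_p(x,\xi)=\psi(x)^pQ_x(\xi)^{b/2}$ for $x\in\Omega$, and $U_p=0$ otherwise. For every sufficiently small $\varepsilon$ there is $\lambda>0$ such that, if $0<\psi(x)\le\lambda$, then for all $e$ and $\xi\neq0$,*
$$
\int_{\mathbb R}\big[U_p(y,V(t))-U_p(x,\xi)\big]d\nu\le-\frac{c_p}2\,U_p(x,\xi)\,\ell^{-2s}.
$$

*Proof.* On $J$ we have $V=(1-\zeta)\xi+\zeta Z$. The function $Q_y^{b/2}$ is convex, so Lemma 5.2 gives
$$
U_p(y,V)\le\psi(y)^pQ_x(\xi)^{b/2}+(1-\zeta)G(t)+C\zeta|t|\,\psi(y)^pQ_x(\xi)^{b/2},
$$
where $G(t)=\psi(y)^p\big(Q_y(\xi)^{b/2}-Q_x(\xi)^{b/2}\big)$. We estimate the three terms in units of $U_p(x,\xi)\ell^{-2s}$.

- After subtracting $U_p(x,\xi)$, the first contributes at most $-c_p$, by Lemma 5.1(b).
- By (10), $|G(t)+G(-t)|\le CU_p(x,\xi)t^2/\ell^2$ for $|t|\le2\varepsilon\ell$. So the second contributes at most $C\varepsilon^{2-2s}$.
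- Split the third at $|t|=\ell^{1/2}$. By Lemma 5.1(a), it contributes at most $C(\varepsilon^{-2s}\ell^{1/2}+\ell^{s/2})$.

Choose $\varepsilon$ small and then $\lambda$ small, using $\ell\le C\lambda^{1/2}$. $\square$

## 6. Proof of Theorem 3

Put $D_1(x,\xi)=v(x+\xi)-v(x)$ and $D_\beta(x,\xi)=\delta v(x,\xi)$. We prove
$$
D_b(x,\xi)\le C\psi(x)^q|\xi|_x^b\qquad(x\in\Omega,\ \xi\in\mathbb R^n), \tag{12}
$$
first for $b=1$ and then for $b=\beta$. Lemma 4.2 and (9) give the crude bound
$$
|v(x+\xi)|\le C\psi(x)^s(1+|\xi|_x). \tag{13}
$$

Once (12) is known for $b=1$, we have
$$
|D_1(x,\xi)|\le C\psi(x)^q|\xi|_x=C\psi(x)^{q-1/2}Q_x(\xi)^{1/2}. \tag{14}
$$
Indeed, for $|\xi|_x\le r_0$ we interchange $x$ and $x+\xi$ and use (10), and otherwise we use (13). Since $|\xi|_x\le C|\xi|/\psi(x)$, estimates (12) and (14), together with Lemma 4.2, imply the theorem.

### Step 1. The barrier

Fix $b\in\{1,\beta\}$ and set $p_1=(q+s)/2$ and $p_2=q-b/2$. Both lie in $(s-1,s)$, because $q-\beta/2>\beta/2-1>s-1$. Note that
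$$
U_{p_2}(x,\xi)=\psi(x)^q|\xi|_x^b .
$$
Fix $\varepsilon$ and $\lambda$ so that Lemmas 5.1(b) and 5.3 hold for both exponents. We now choose constants $C_0$, $N$ and $\kappa$, in that order.

The function $\Theta_e\psi^{p_2}$ is bounded above in $\Omega$, uniformly in $e$. This follows from Lemma 5.1(b) where $\psi\le\lambda$, and from (10) and Lemma 5.1(a) elsewhere. Also $\Theta_e\mathbf 1_\Omega\le-c$ in $\Omega$. So for large $C_0$, the function
$$
W_0(x,\xi)=\big(\psi(x)^{p_2}+C_0\mathbf 1_\Omega(x)\big)|\xi|^b
$$
satisfies $\Theta_eW_0(\cdot,\xi)\le-|\xi|^b$ in $\Omega$.

By (9), we can choose $N$ so large that, for $x\in\Omega$ and $\xi\ne0$,
$$
NU_{p_1}(x,\xi)\le W_0(x,\xi)\ \Longrightarrow\ \psi(x)\le\lambda. \tag{15}
$$
The opposite inequality $W_0\le NU_{p_1}$ gives $\psi^{q-p_1}\le CN$, again by (9). As $q<p_1$, there is $\lambda'>0$ such that
$$
W_0(x,\xi)\le NU_{p_1}(x,\xi)\ \Longrightarrow\ \psi(x)\ge\lambda'. \tag{16}
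$$

We have $U_{p_2}(y,\xi)\le C\psi(y)^{q-b}|\xi|^b$, and $q-b>-1$. So (10) and Lemma 5.1(a) give $\Theta_eU_{p_2}(\cdot,\xi)\le C|\xi|^b$ on $\{\psi\ge\lambda'\}$. Choose $\kappa>0$ so small that
$$
\Theta_e(W_0+\kappa U_{p_2})(\cdot,\xi)\le-\tfrac12|\xi|^b\quad\text{on }\{\psi\ge\lambda'\}. \tag{17}
$$

Set
$$
W=\min\{W_0,\,NU_{p_1}\}+\kappa U_{p_2}.
$$
Then $\kappa U_{p_2}\le W\le(N+\kappa)U_{p_2}$. It suffices to show that $D_b\le LW$ for a large constant $L$. The constants below do not depend on $L$.

### Step 2. A maximum point

Suppose that $S=\sup_{\Omega\times\mathbb R^n}(D_b-LW)>0$. Where $D_b-LW\ge S/2$, (13) gives $L\kappa|\xi|_x^b\le C(1+|\xi|_x)$. Since $b\ge1$, the quantity $|\xi|_x$ is as small as we wish there, once $L$ is large. By (13) we then also have $\psi(x)^s\ge cS$.

Thus $S$ is attained at some $(x,\xi)$, with $\rho:=|\xi|_x$ small and positive. By (10), $x\pm\xi\in\Omega$.

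Let $W^*$ be one of $W_0+\kappa U_{p_2}$ and $NU_{p_1}+\kappa U_{p_2}$ that equals $W$ at $(x,\xi)$. Then
$$
D_b(y,z)-D_b(x,\xi)\le L\big[W^*(y,z)-W^*(x,\xi)\big]\qquad(y\in\Omega,\ z\in\mathbb R^n). \tag{18}
$$
For $y\notin\Omega$ we have $W^*(y,z)=0$, so (18) holds with $D_b(y,z)$ added to its right side.

In particular, $w=D_b(\cdot,\xi)$ is touched from above at $x$ by a $C^2$ function. Apply Lemma 4.1 with $\xi_1=\xi_2=\xi$ if $b=1$, and with $\xi_1=-\xi_2=\xi$ if $b=\beta$. We obtain a direction $e$ such that
$$
\Theta_ew(x)\ge-C|\xi|^b. \tag{19}
$$

### Step 3. The case $W^*=W_0+\kappa U_{p_2}$

By (16), $\psi(x)\ge\lambda'$. Integrate (18) with $z=\xi$ along the line, and use (17) and (8). This gives
$$
\Theta_ew(x)\le-\tfrac L2|\xi|^b+C|\xi|^{1+s}.
$$
Since $b<1+s$ and $|\xi|\le\operatorname{diam}\Omega$, this contradicts (19) for large $L$.

### Step 4. The case $W^*=NU_{p_1}+\kappa U_{p_2}$

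By (15), $\psi(x)\le\lambda$. By (11), $\operatorname{Lip}\tilde m\le C\rho\le1/2$. So the maps $T_\pm(t)=t\pm\tilde m(t)$ are increasing bi-Lipschitz bijections of $\mathbb R$. They equal the identity for $|t|\le\varepsilon\ell$, and
$$
x\pm\xi+T_\pm(t)e=y\pm V(t).
$$
These points lie in $\Omega$ at $t=0$. They lie outside $\Omega$ at the endpoints of $J$, by Lemma 5.2. Convexity of $\Omega$ therefore gives
$$
v(y)=v(y\pm V(t))=0\qquad(t\notin J). \tag{20}
$$
Consequently (18), with $z=V(t)$, holds for every real $t$ without any added term.

In the part of $\Theta_ew(x)$ where $|t|>\varepsilon\ell$, change variables by $T_\pm$ in the terms containing $v(\cdot\pm\xi)$. The measure $d\nu$ becomes $j_\pm\,d\nu$, where
$$
j_\pm=(1\pm\tilde m')(1\pm\tilde m/t)^{-1-2s},\qquad|j_\pm-1|\le C\rho,\qquad|j_++j_--2|\le C\rho^2 .
$$
We obtain
$$
\Theta_ew(x)=\int_{\mathbb R}\big[D_b(y,V)-D_b(x,\xi)\big]d\nu+E_b, \tag{21}
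$$
where $E_1=E^+$, $E_\beta=E^++E^-$, and
$$
E^\pm=\int_{|t|>\varepsilon\ell}(j_\pm-1)\big[v(y\pm V)-v(x\pm\xi)\big]d\nu .
$$
We claim that
$$
|E_b|\le C\psi(x)^q\rho^b\ell^{-2s}. \tag{22}
$$

*For $b=1$.* By (13), (11) and (20),
$$
|v(y+V)|\le C\psi(y)^s+C\psi(y)^{s-1/2}Q_x(\xi)^{1/2}.
$$
Also $|v(x+\xi)|\le C\psi(x)^s$. Lemma 5.1(a) gives $|E_1|\le C\rho\,\psi(x)^s\ell^{-2s}$, which implies (22).

*For $b=\beta$.* Estimate (14) is now available. Write
$$
\begin{aligned}
E_\beta={}&\int_{|t|>\varepsilon\ell}(j_++j_--2)\big[v(y)-v(x)\big]d\nu\\
&+\sum_\pm\int_{|t|>\varepsilon\ell}(j_\pm-1)\big[D_1(y,\pm V)-D_1(x,\pm\xi)\big]d\nu .
\end{aligned}
$$
By (14), (11) and (20), $|D_1(y,\pm V)|\le C\psi(y)^{q-1/2}Q_x(\xi)^{1/2}$. Lemma 5.1(a) bounds the first line by $C\rho^2\psi(x)^s\ell^{-2s}$ and the second by $C\rho^2\psi(x)^q\ell^{-2s}$. Since $\rho\le1$ and $\beta<2$, (22) follows.

Combining (21), (18), Lemma 5.3 and (22), we get
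$$
\Theta_ew(x)\le(C-c\kappa L)\,\psi(x)^q\rho^b\ell^{-2s}.
$$
By (9) and $q<s$, we have $|\xi|^b\le C\rho^b\le C\psi(x)^q\rho^b\ell^{-2s}$. So (19) is again contradicted for large $L$. This proves (12) and Theorem 3. $\square$

## 7. Proof of Theorem 1

Fix $\beta$ and $q$ as in Theorem 3, depending only on $s$.

### Step 1. Normalization and uniqueness

In polar coordinates,
$$
\mathcal L_A=m_A\int\Theta_e\,d\mu_A(e),
$$
where $\mu_A$ is a probability measure and $m_A\asymp|A|^{2s}\ge1$. The functions $c_A=(\mathcal L_Ag-f)/m_A$ are bounded in $C^2(\overline\Omega)$, uniformly in $A\in\mathcal A_k$. Let $\mathcal F$ be the corresponding Bellman operator.

If $u$ solves (1), then $v=u-g$ solves (2), because $m_A$ is bounded below. Lemma 4.2 gives uniqueness.

### Step 2. A solution of the normalized equation

For large $j$, let $u_j$ solve $\mathcal K_k^ju_j=f$ in $\Omega$, with $u_j=g$ outside. Then $v_j=u_j-g$ solves (2) for the subfamily $\mathcal A_k^j$. By Lemma 4.2, a subsequence converges uniformly to some $v$.

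Each $v_j$ is a supersolution for $\mathcal F$. For each fixed $A$ and all large $j$, it is also a subsolution of the linear equation with index $A$. Both properties pass to uniform limits, so $v$ solves (2).

Put $u=v+g$. By Theorem 3, $u\in C^s(\mathbb R^n)$ and $u$ is locally Lipschitz in $\Omega$. It is a viscosity subsolution of (1).

Theorem 3 also gives, locally uniformly in $x\in\Omega$,
$$
\delta u(x,y)\le C\min\{|y|^\beta,1\}. \tag{23}
$$
Since $\beta>2s$, Fatou's lemma shows that $\mathcal L_Au:\Omega\to[-\infty,\infty)$ is upper semicontinuous. At points where $u$ is touched from above, letting $r\to0$ in the viscosity inequality gives $\mathcal L_Au\ge f$. Such points are dense, so
$$
\mathcal L_Au(x)\ge f(x)\qquad(x\in\Omega,\ A\in\mathcal A_k). \tag{24}
$$
Together, (23) and (24) give the integrability required in Theorem 2(a) at every $x\in\Omega$.

### Step 3. Proof of (NSC)

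Let $x\in\Omega'$. Expanding the second differences gives, for a.e. $y,z$,
$$
\delta H_x(y,z)=2(1-s)\int_{\mathbb R}\delta u(x+ty,tz)\,d\nu .
$$
The contribution of $g$ is at most $C|z|^{2s}$, because $|\delta g(\cdot,tz)|\le C\min\{1,|tz|^2\}$. For the contribution of $v$, homogeneity leaves two cases.

*Case $|z|=1$, $|y|\le2$.* By Theorem 3, the integrand is at most $C|t|^\beta$ for $|t|\le d(x)/4$. It is bounded elsewhere. So the integral is at most $C$.

*Case $|y|=1$, $|z|\le1/2$.* Let $J$ be the chord interval in the direction $y$. On $J$, Theorem 3 bounds the integrand by
$$
C\psi(x+ty)^{q-\beta}|t|^\beta|z|^\beta .
$$
Since $\beta>2s$ and $q-\beta>-1$, Lemma 5.1(a) shows that this part contributes at most $C|z|^\beta$. Off $J$, the integrand vanishes when $|t|>2\operatorname{diam}\Omega$. So (8), with $h=2|z|\operatorname{diam}\Omega$, bounds that part by $C|z|^{1+s}$. Both bounds are at most $C|z|^{2s}$.

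Thus (NSC) holds on $\Omega'$. Theorem 2(a), with $\eta=\min f$, now gives $\gamma_0$ and $\Lambda$ such that
$$
\mathcal L_Au(x)\ge\gamma_0|A|^{2s}\ \ (A\in\mathcal A_k),\qquad\mathcal K_ku(x)=\min_{A\in\mathcal A_k^\Lambda}\mathcal L_Au(x)\qquad(x\in\Omega'). \tag{25}
$$

### Step 4. The original equation

Let $\phi$ touch $u$ from below at $x\in\Omega'$. Let $u_r$ equal $\phi$ in $B_r(x)$ and $u$ elsewhere. By (23),
$$
0\le\mathcal L_Au(x)-\mathcal L_Au_r(x)\le C_\phi\,m_A\,r^{\beta-2s}.
$$
Letting $r\to0$ in the supersolution inequality for $\mathcal F$ gives
$$
\inf_{A\in\mathcal A_k}\frac{\mathcal L_Au(x)-f(x)}{m_A}\le0 .
$$
The quotient is continuous in $A$, and it is nonnegative by (24). By (25), it is bounded below by a positive constant for large $|A|$. By Lemma 2.1(ii), it therefore vanishes at some $A$.

With (25), this gives $\mathcal K_k^\Lambda u(x)=\mathcal K_ku(x)=f(x)$. Since $u_r\le u$ with equality at $x$,
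$$
\mathcal K_ku_r(x)\le\mathcal K_k^\Lambda u_r(x)\le f(x).
$$
Hence $u$ is a viscosity solution of both $\mathcal K_ku=f$ and $\mathcal K_k^\Lambda u=f$ in $\Omega'$. As $\Omega'$ is arbitrary, $u$ solves (1).

Finally, run this argument on a slightly larger subdomain and apply the quoted regularity theorem. It gives $u\in C^{2s+\alpha}(\Omega')$ and $\mathcal K_k^\Lambda u=f$ pointwise. By (25), $\mathcal K_ku=f$ at every point of $\Omega'$. $\square$
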